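# Exact existence thresholds and stability of two-dimensional discrete solitons in dipolar Bose–Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study unstaggered bright solitons of a dipolar condensate in a deep square optical lattice, with the dipole-dipole (DD) interaction retained at all distances. For repulsive contact interactions, we find the exact DD strength at which solitons appear in the cubic model, for dipoles perpendicular or parallel to the plane. Above this strength, stable ground states exist at every lattice coupling once the norm exceeds a threshold. For isotropic DD attraction the threshold norm is given exactly by the norm of the continuum Townes soliton, although the model is discrete. This follows from a sharp lattice interpolation inequality. For in-plane dipoles we obtain the law by which the threshold diverges at the critical strength, including its constant. In both geometries, stable solitons extend to the continuum limit. All results are proved on the infinite lattice.

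## I. Introduction

Long-range DD forces can bind a planar condensate whose contact interactions are repulsive. Isotropic solitons were predicted for perpendicular dipoles with the sign of the interaction inverted [1], and anisotropic ones for in-plane dipoles [2]. For a trapped continuous condensate, a sharp collapse criterion is known in terms of a Gagliardo–Nirenberg constant [3].

A deep optical lattice makes the problem discrete. Gligorić, Maluckov, Stepić, Hadžievski and Malomed [4] introduced the corresponding two-dimensional models, with cubic and nonpolynomial on-site terms, and solved them numerically on small lattices. For repulsive contact interactions they found solitons when the DD force is sufficiently strong. Stable ones were seen only at lattice coupling $C\lesssim0.1$, close to the anticontinuum limit. Later simulations with in-plane dipoles produced stable solitons at couplings of order one [5]. Instabilities of extended states in such lattices were studied in Ref. [6].

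For lattices with on-site nonlinearity, Weinstein characterized the threshold norm of ground states by a variational problem [7]. Spectral stability of ground states [8] and long-range linear coupling [9] have been treated in the same framework. To our knowledge, neither the critical DD strength nor the threshold norm has been determined for the models of Ref. [4].

Our objective is to determine them. For the cubic model with unit contact repulsion and DD strength $\Gamma$, the main results are as follows.

| Dipoles | Solitons exist if and only if | Threshold norm $P_c$ of ground states |
|---|---|---|
| perpendicular | $\Gamma<-1/S\approx-0.1107$ | exactly $CN_T/[2(S\lvert\Gamma\rvert-1)]$ |
| in-plane, $\Gamma>0$ | $\Gamma>1/[4\zeta(3)]\approx0.2080$ | $\sim2\pi C\,\varepsilon^{-3/2}\sqrt{\ln(1/\varepsilon)/\zeta(3)}$ |
| in-plane, $\Gamma<0$ | $\Gamma<-1/[2\zeta(3)]\approx-0.4160$ | the same law |

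Here $S=\sum_{x\in\mathbb Z^2\setminus\{0\}}|x|^{-3}\approx9.034$, and $N_T\approx11.70$ is the Townes norm. The asymptotic law refers to $\varepsilon\to0$, where $\varepsilon$ is the relative excess of $|\Gamma|$ over its critical value. We also prove that the stable solitons are not confined to the anticontinuum region.

Section II defines the models. Section III establishes existence and stability of ground states by adapting standard variational arguments. Section IV contains the exact thresholds and the results on the continuum limit. Section V concludes.

## II. The models

On the sites $x=(m,n)\in\mathbb Z^2$ we consider
$$i\dot\phi=-\tfrac C2\Delta\phi+\big[h(|\phi|^2)+J*|\phi|^2\big]\phi,\qquad J(x)=\Gamma\,\frac{m^2+n^2-3m^2\sin^2\alpha}{|x|^5}.\tag{1}$$
Here $C>0$, $\Delta$ is the nearest-neighbor Laplacian, and $J(0)=0$. The dipoles are tilted by the angle $\alpha$ from the normal toward the $m$ axis. Reference [4] deals with $\alpha=0$ and $\alpha=\pi/2$. The natural sign of the interaction is $\Gamma>0$.

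The discrete Gross–Pitaevskii equation (DGPE) has $h(\rho)=\aleph\rho$. We allow any real $\aleph$; the value $\aleph=1$ describes contact repulsion. The discrete nonpolynomial Schrödinger equation (DNPSE) is considered only for repulsion, $\aleph=1$:
$$h(\rho)=\rho/\eta+\tfrac12(\eta^2+\eta^{-2})-1,\qquad \eta^4=1+\rho\eta,\quad \eta\ge1 .$$
Subtracting 1 puts the band edge at zero in both models.

Let $F(\rho)=\int_0^\rho h$. In the DNPSE, $\rho=\eta^3-1/\eta$ gives $h'=1/\eta$ and $d\rho/d\eta\ge4$. Thus $h$ is concave, $h'\to0$ at infinity, and
$$\rho^2/2-\rho^3/24\le F(\rho)\le\rho^2/2 .\tag{2}$$
In both models $h'$ is bounded, and concavity gives
$$\rho h(\rho)\le2F(\rho),\qquad F(t\rho)\le t^2F(\rho)\quad(t\ge1).\tag{3}$$

Write $\rho=|u|^2$ and $T(u)=\sum_{\rm bonds}|u_x-u_y|^2$. Equation (1) is globally well posed in $\ell^2$, since its right-hand side is locally Lipschitz and the norm $P=\sum\rho$ is conserved. It also conserves the energy
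$$E=\tfrac C2T+\sum F(\rho)+\tfrac12\langle\rho,J*\rho\rangle .$$
In the DGPE, $2E=CT+Q$, where $Q=\aleph\|\rho\|^2+\langle\rho,J*\rho\rangle$. Unlabelled norms are $\ell^2$ or $L^2$ norms.

An *unstaggered soliton* is a solution $e^{-i\mu t}u$ with $0\ne u\in\ell^2$ and $u\ge0$. A *ground state* minimizes $E$ at fixed $P$, and $e(P)$ denotes the infimum. In the DGPE, rescaling $u$ and $\mu$ removes $C$, so the continuum limit means $\mu/C\to0$.

Integrals over $k\in[-\pi,\pi]^2$ use the normalized measure, and $s_i=\sin^2(k_i/2)$. The letter $c$ denotes positive constants that may change from line to line.

We need two elementary bounds,
$$\|\rho\|^2\le\tfrac12PT,\qquad \sum\rho^3\le\tfrac9{16}PT^2 .\tag{4}$$
To obtain them, bound $|f_x|$ by half the total variation along its row, and also along its column. Multiplying and summing gives $\|f\|^2\le\frac14\|\nabla_1f\|_1\|\nabla_2f\|_1$. Now take $f=|u|^2$ and $f=|u|^3$ and use the Cauchy–Schwarz inequality.

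We also use Weinstein's sharp inequality [10]: for real $U\in H^1(\mathbb R^2)$,
$$\int U^4\le A\int U^2\int|\nabla U|^2,\qquad A=2/N_T .\tag{5}$$
Here $N_T=\int R^2$, where $R$ is the positive decaying solution of $\nabla^2R-R+R^3=0$. A Gaussian trial function shows that $A\ge1/(2\pi)>3/20$.

Finally, when $\varepsilon_0=-\aleph-\sum_xJ(x)$ is positive, put
$$P_T=\frac{C}{A\varepsilon_0}=\frac{CN_T}{2\varepsilon_0}.\tag{6}$$
Take $u_x=f(x/L)$ with $f$ smooth and compactly supported. As $L\to\infty$, we have $P\sim L^2\int f^2$, $T\to\int|\nabla f|^2$ and, since $J$ is summable, $-Q\sim\varepsilon_0L^2\int f^4$. Choose $f$ nearly optimal in (5) and adjust its amplitude. This shows that **for every $P>P_T$ there are states of norm $P$ with negative DGPE energy and arbitrarily small $T/P$.**

## III. Ground states for either sign of the contact interaction

The strongest attraction that the DD term can produce is measured by
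$$\Lambda=\sup\big\{-\langle\rho,J*\rho\rangle/\|\rho\|^2:\ 0\ne\rho\in\ell^1,\ \rho\ge0\big\}.$$
A one-site density shows that $\Lambda\ge0$.

**Theorem 1.**

(a) Every unstaggered soliton has $\mu\le0$.

(b) There is $P_c\in(0,\infty]$ such that ground states exist for $P>P_c$ and do not exist for $P<P_c$. For $P>P_c$, each ground state is positive up to a constant phase, has $\mu<0$, and is spectrally stable. The set of ground states of norm $P$ is orbitally stable in $\ell^2$.

(c) In the DGPE, if $\aleph\ge\Lambda$, there is no unstaggered soliton. If $\aleph<\Lambda$, then
$$P_c=C\inf_{Q<0}\frac{PT}{-Q}<\infty .\tag{7}$$
In the DNPSE there is no unstaggered soliton if $\Lambda=0$, and $P_c<\infty$ if $\Lambda>0$.

*Proof.* (a) A zero of $u\geq 0$ would propagate to all its neighbors, so $u>0$. With $V=h(\rho)+J*\rho\in\ell^1$, the stationary equation gives, for finitely supported real $f$,
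$$\tfrac C2T(f)+\sum(V-\mu)f^2=\tfrac C2\sum_{\rm bonds}u_xu_y\Big(\frac{f_x}{u_x}-\frac{f_y}{u_y}\Big)^2\ge0 .$$
Normalized indicator functions of growing squares yield $\mu\le0$.

(b) The same indicator functions show that $e(P)\le0$, and (4) gives $e(P)=0$ for small $P$. Define $P_c=\inf\{P:e(P)<0\}$. By (3),
$$E(\sqrt t\,u)\le t^2E(u)-\tfrac C2(t^2-t)T(u),\qquad t\ge1 .$$
Hence $e(P)<0$ for $P>P_c$, and no state of norm below $P_c$ has energy $\le0$. The same inequality gives
$$E(z)\ge\big(P(z)/P\big)^2e(P)\qquad\text{if }P(z)\le P .\tag{8}$$

Let $P>P_c$ and let $u_j$ be a minimizing sequence. Since $E\ge-cP\max\rho$, the maxima of $|u_j|$ stay away from zero. After translations and passage to a subsequence, $u_j=u+v_j$, with $u\ne0$ and $v_j\to0$ weakly. Then $uv_j\to0$ in $\ell^1$. Using $J*|u|^2\in\ell^1$ and $|F(a+b)-F(a)-F(b)|\le cab$, we get
$$E(u_j)=E(u)+E(v_j)+o(1).$$
Put $p=P(u)/P\in(0,1]$. If $p<1$, Eq. (8) gives $e(P)\ge[p^2+(1-p)^2]e(P)$, which is impossible because $e(P)<0$. So $u_j$ converges strongly to a ground state.

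Orbital stability follows as in Ref. [11]. If it failed, conservation of $P$ and $E$ would produce a minimizing sequence staying away from the set of ground states.

Because $T(|u|)\le T(u)$, the function $|u|$ is also a ground state, and it is therefore positive. Equality of the two values of $T$ forces a constant phase. The stationary equation and (3) give
$$\mu P=\tfrac C2T+\sum\rho h(\rho)+\langle\rho,J*\rho\rangle\le2E-\tfrac C2T<0 .\tag{9}$$

The linearized problem is $\lambda v=L_-w$, $\lambda w=-L_+v$, where
$$L_-=-\tfrac C2\Delta+V-\mu,\qquad L_+v=L_-v+2\rho h'(\rho)v+2u\,J*(uv).$$
We have $L_-u=0$. Minimality gives $L_-\ge0$, and $L_+\ge0$ on $u^\perp$. The nonlinear terms are compact perturbations, so any spectrum off the imaginary axis consists of eigenvalues. For an eigenvalue $\lambda\ne0$, we have $v\perp u$ and $\langle w,L_-w\rangle>0$, since otherwise $v=w=0$. Then
$$0\le\langle v,L_+v\rangle=-(\lambda/\bar\lambda)\langle w,L_-w\rangle,$$
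which forces $\lambda$ to be imaginary.

(c) In the stated nonexistence cases, the equality in (9) gives $\mu>0$, contrary to (a). In the DGPE, the state $\sqrt t\,u$ has negative energy exactly when $t(-Q)>CT$, which proves (7). In the DNPSE, $F(\rho)=o(\rho^2)$ at infinity. So a large multiple of a finitely supported density with $\langle\rho,J*\rho\rangle<0$ has negative energy. ∎

For attractive contact interactions in the DGPE, $\aleph<0\le\Lambda$, so stable solitons exist for all $\Gamma$ and $\alpha$. Part (a) shows that the DD force cannot carry a localized unstaggered soliton past the band edge. The modes found there in Ref. [4] therefore need a finite lattice or a nonvanishing background.

## IV. Solitons supported by the DD interaction against local repulsion

If $\sin^2\alpha\le1/3$, the kernel has one sign. Then $\Lambda=0$ for $\Gamma\ge0$. For $\Gamma<0$, Young's inequality and indicator functions of large squares give
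$$\Lambda=\sum|J|=S|\Gamma|\big(1-\tfrac32\sin^2\alpha\big).$$
At $\alpha=0$ this proves the first existence criterion in the table.

### A. Isotropic attraction: the exact threshold norm

**Theorem 2.** Let $\alpha=0$, $\Gamma<0$ and $\varepsilon_0=S|\Gamma|-\aleph>0$. In the DGPE, assume $\aleph\ge-\frac{\sqrt2-1}4S|\Gamma|$, which includes every $\aleph\ge0$. In the DNPSE, assume $C\le\varepsilon_0^2/300$. Then
$$P_c=\frac{CN_T}{2(S|\Gamma|-\aleph)},\tag{10}$$
and there is no ground state at $P=P_c$. As $P\downarrow P_c$, the ground states satisfy $T=O(P-P_c)$ and $\mu\to0^-$.

Section II already shows that $P_c\le P_T$. The task is to prove that no state on the scale of the lattice does better than a broad one. For this we show that (5) holds on the lattice with the same constant, provided the density is averaged over plaquettes. Interpolation is a familiar way to compare discrete and continuous inequalities [12]; here its errors must be controlled for states of every width.

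**Lemma 1.** For real $u\in\ell^2$, let $\sigma$ be the mean of $\rho$ over the four corners of a plaquette. Then
$$\sum_{\rm plaquettes}\sigma^2=\int(1-s_1)(1-s_2)|\hat\rho|^2\le APT-\delta T^2,\qquad \delta=\tfrac19\big(A-\tfrac3{20}\big)>10^{-3}.\tag{11}$$

*Proof.* The equality is Parseval's identity. Let $U$ be the bilinear interpolant of $u$. On each plaquette write
$$U=a_0+a_1\xi_1+a_2\xi_2+a_3\xi_1\xi_2,$$
where $\xi_i\in[-1,1]$ is twice the displacement from the center. Then $\sigma=a_0^2+a_1^2+a_2^2+a_3^2$. Define the sums over plaquettes $X=\sum a_0^2$, $Y=\sum(a_1^2+a_2^2)$ and $Z=\sum a_3^2$. Direct evaluation gives
$$P=X+Y+Z,\qquad T=4Y+8Z,$$
$$\int U^2=X+\tfrac13Y+\tfrac19Z,\qquad\int|\nabla U|^2=4Y+\tfrac83Z .$$
Consequently
$$D:=PT-\int U^2\int|\nabla U|^2=\tfrac{16}3XZ+\tfrac83Y^2+\tfrac{32}3YZ+\tfrac{208}{27}Z^2\ge\tfrac19T^2 .$$

Since $\xi_i^2$ and $\xi_i^4$ have means $1/3$ and $1/5$, on each plaquette
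$$\sigma^2-\int_\square U^4=\tfrac43(a_0a_3-a_1a_2)^2+\tfrac45(a_1^4+a_2^4)+\tfrac85a_3^2(a_1^2+a_2^2)+\tfrac{24}{25}a_3^4 .$$
Bound the first term by $\frac83(a_0^2a_3^2+a_1^2a_2^2)$. This gives
$$\sigma^2-\int_\square U^4\le\tfrac83\sigma a_3^2+\tfrac{16}{15}(a_1^2+a_2^2)^2 .$$

Clearly $\sigma\le P/4$. Up to a common phase, $a_1$ and $a_2$ are obtained from $\hat u$ with the multipliers $\sin\frac{k_1}2\cos\frac{k_2}2$ and $\cos\frac{k_1}2\sin\frac{k_2}2$. Apply the Cauchy–Schwarz inequality to an arbitrary unit combination of $a_1$ and $a_2$, using $T=\int4(s_1+s_2)|\hat u|^2$. The cross term is odd, and the two diagonal integrals are equal. Since $s_1+s_2\le2$,
$$a_1^2+a_2^2\le\frac T8\int\frac{s_1+s_2-2s_1s_2}{s_1+s_2}\le\frac T8\Big(1-\int s_1s_2\Big)=\frac3{32}T .$$

Summing over plaquettes,
$$\sum\sigma^2-\int U^4\le\tfrac23PZ+\tfrac1{10}TY=\tfrac23XZ+\tfrac25Y^2+\tfrac{22}{15}YZ+\tfrac23Z^2\le\tfrac3{20}D ,$$
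where the last step compares coefficients. By (5), $\sum\sigma^2\le A(PT-D)+\frac3{20}D\le APT-\delta T^2$. ∎

The next lemma shows that the DD interaction smooths the density at least as much as the plaquette average does. It rests on the Gaussian representation of power laws and Jacobi's product formula, as used for lattice energies in Ref. [13]. Put
$$\vartheta_t(k)=\sum_ne^{-tn^2}\cos nk>0 .$$

**Lemma 2.** Under the assumptions of Theorem 2, $-\aleph-\hat J(k)\le\varepsilon_0(1-s_1)(1-s_2)$.

*Proof.* The Fourier transform of $|x|^{-3}$, with the origin omitted, is
$$\Sigma(k)=\frac2{\sqrt\pi}\int_0^\infty t^{1/2}\big[\vartheta_t(k_1)\vartheta_t(k_2)-1\big]dt .$$
With $q=e^{-t}$ and $s=\sin^2(k/2)$, Jacobi's formula reads
$$\vartheta_t(k)=\prod_{j\ge1}(1-q^{2j})\big[(1+q^{2j-1})^2-4q^{2j-1}s\big].$$
A product of positive decreasing affine functions is convex. Hence $\Sigma$ is convex in each of $s_1,s_2\in[0,1]$ separately, and lies below the bilinear interpolant of its four corner values.

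The sites with $m+n$ even contribute $2^{-3/2}S$ to $S$, and those with both coordinates even contribute $S/8$. Therefore
$$\Sigma(0,0)=S,\qquad\Sigma(\pi,0)=\Sigma(0,\pi)=-\tfrac{\sqrt2-1}4S,\qquad\Sigma(\pi,\pi)=-\big(1-2^{-1/2}\big)S .$$
So $-\aleph-\hat J=|\Gamma|\Sigma-\aleph$ equals $\varepsilon_0$ at the first corner and is nonpositive at the other three. ∎

*Proof of Theorem 2.* It suffices to consider $u\ge0$. In the DGPE, the two lemmas give
$$2E\ge CT(1-P/P_T)+\varepsilon_0\delta T^2 .\tag{12}$$
In the DNPSE, Eqs. (2) and (4) give the same bound with $\varepsilon_0\delta$ replaced by $\varepsilon_0\delta-3P/64$. This coefficient is positive for all $P\le P_T$ and slightly beyond, because
$$\tfrac3{64}P_T\le\tfrac3{64}\cdot\tfrac{2\pi}{300}\,\varepsilon_0<10^{-3}\varepsilon_0 .$$
Thus $E>0$ whenever $0<P\le P_T$. For $P>P_T$, negative energies occur by Section II and the upper bound in (2). This proves (10) and the absence of a ground state at threshold.

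For ground states just above threshold, $E<0$ and (12) give $T=O(P-P_c)$. Equations (4) and (9) then give $|\mu|\le cT$. ∎

The stable ground states of Theorem 1 therefore reach the continuum limit. As an example, take $C=0.8$ and $\Gamma=-10$, values for which Ref. [4] reports unstable solitons in the DNPSE. Theorem 2 applies, and on the infinite lattice there is a spectrally stable soliton at every norm above $P_c\approx0.052$.

### B. Anisotropic interaction: the critical strength

**Theorem 3.** Suppose that one of the following holds:

- $\Gamma>0$ and $\sin^2\alpha>1/3$; put $\kappa=\Gamma(3\sin^2\alpha-1)/2$.
- $\Gamma<0$ and $\sin^2\alpha\ge1/2$; put $\kappa=|\Gamma|/2$.

Then $\Lambda=4\zeta(3)\kappa$. Hence the DGPE has unstaggered solitons if and only if $4\zeta(3)\kappa>\aleph$.

*Proof.* Let $K(x)=(n^2-2m^2)/|x|^5$, with $K(0)=0$. After exchanging the axes in the second case,
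$$J=\kappa K+\kappa' n^2/|x|^5,\qquad\kappa'\ge0 .$$
The second term has nonnegative energy on densities $\rho\ge0$, and zero energy on densities supported in one row. Indicator functions of long segments of a row give $\Lambda\ge4\zeta(3)\kappa$.

For the opposite bound, use
$$K(x)=\pi^{-1/2}\int_0^\infty t^{-1/2}(2t-4t^2m^2)e^{-t|x|^2}dt\qquad(x\neq0).$$
Poisson summation gives
$$\Phi_t(k):=\sum_m(2t-4t^2m^2)e^{-tm^2}\cos mk=\sqrt{\pi/t}\,\sum_j\varphi_t(k+2\pi j),\qquad\varphi_t(k)=k^2e^{-k^2/4t}.$$
The row sums $W(n)=\sum_mK(m,n)$ are therefore $W(0)=-4\zeta(3)$ and
$$W(n)=\pi^{-1/2}\int_0^\infty t^{-1/2}\Phi_t(0)e^{-tn^2}dt>0\qquad(n\ne0).$$
For $n\neq0$ they decrease with $|n|$. The decay is exponential, since $\Phi_t(0)=O(e^{-1/t})$ as $t\to0$.

Next consider
$$G(k):=\hat K(k_1,k_2)-\hat K(0,k_2)=\pi^{-1/2}\int_0^\infty t^{-1/2}\big[\Phi_t(k_1)-\Phi_t(0)\big]\vartheta_t(k_2)\,dt .$$
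For $t\ge1$, every term of
$$\Phi_t(k)-\Phi_t(0)=\sum_{m\ne0}(4t^2m^2-2t)e^{-tm^2}(1-\cos mk)$$
is nonnegative. For $t\le1$, put $z=k^2/4t$, so that $\varphi_t''=(4z^2-10z+2)e^{-z}$. This is positive for $|k|\ge\pi$, where $z\ge\pi^2/4$. Pairing the terms $\pm j$ and using convexity gives $\Phi_t(k)-\Phi_t(0)\ge\sqrt{\pi/t}\,\varphi_t(k)$ for $|k|\le\pi$.

Keeping the terms $m=\pm1$ for $1\le t\le2$, we obtain a constant $\gamma_1>0$ such that
$$G(k)\ge\gamma_1k_1^2+k_1^2\int_0^1e^{-k_1^2/4t}\,\vartheta_t(k_2)\,\frac{dt}t .\tag{13}$$
The function $\hat K(0,k_2)$ is the transform of $\delta_{m0}W(n)$, so
$$\langle\rho,K*\rho\rangle=-4\zeta(3)\|\rho\|^2+\sum_m\sum_{n\ne n'}W(n-n')\rho_{m,n}\rho_{m,n'}+\int G|\hat\rho|^2 .\tag{14}$$
The last two terms are nonnegative when $\rho\ge0$. ∎

This threshold differs from that of modulational instability. For $\aleph=1$ and $\alpha=\pi/2$, perturbations of a uniform state of density $\rho_0$ have frequencies given by
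$$\omega^2=\omega_k\big[\omega_k+2\rho_0(1+\Gamma\hat K(k))\big],\qquad\omega_k=2C(s_1+s_2).$$
Moreover, $\hat K(0,\pi)=-4\zeta(3)+2\sum_{n\ge1}(-1)^nW(n)<-4\zeta(3)$. For $\Gamma$ slightly below $1/[4\zeta(3)]$, dense uniform states are thus unstable, although no unstaggered soliton exists.

### C. Anisotropic interaction: the threshold norm near the critical strength

**Theorem 4.** In the setting of Theorem 3, take the DGPE with $\aleph=1$ and let $\varepsilon=4\zeta(3)\kappa-1\downarrow0$. Then
$$P_c=(1+o(1))\,2\pi C\sqrt{\frac{\ln(1/\varepsilon)}{\zeta(3)}}\;\varepsilon^{-3/2}.\tag{15}$$

*Proof. Upper bound.* Take a filament in one row, with $\rho_m=1+\cos(\pi m/L)$ for $|m|\le L$. Then $P=2L$, $\|\rho\|^2=3L$ and $T=4L+O(1/L)$. Also $\|\rho(\cdot+l)-\rho\|^2\le\min(\pi^2l^2/L,\,6L)$, so
$$-Q=\varepsilon\|\rho\|^2-2\kappa\sum_{l\ge1}\frac{\|\rho(\cdot+l)-\rho\|^2}{l^3}\ge3\varepsilon L-\frac{2\pi^2\kappa\ln L+O(1)}L .$$
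Choose $L=\lceil\pi\sqrt{\kappa\ln(1/\varepsilon)/\varepsilon}\,\rceil$. Then $-Q\ge(2-o(1))\varepsilon L$, and (7) gives $P_c\le(4+o(1))CL/\varepsilon$. This is the upper bound in (15).

*Lower bound.* We smooth the density along the rows, apply a one-dimensional inequality, and then show that only sharply peaked sites contribute.

Let $u\ge0$, and put $\mathcal R=\sum\rho_{m,n}(\rho_{m,n+1}+\rho_{m,n-1})$. Fix an even Schwartz function $\chi\ge0$ with $\int\chi=1$ and with $\hat\chi$ supported in $[-1,1]$. Then $0\le1-\hat\chi(k)^2\le\gamma_2k^2$ for some $\gamma_2$. Set
$$k_0^2=\frac{\gamma_2\varepsilon}{\kappa\gamma_1},\qquad w(t)=\frac{e^{-k_0^2/4t}}t,\qquad b=\int_0^1w\,dt=\ln(1/\varepsilon)+O(1).$$
Define the nonnegative quadratic forms
$$N(f)=\int\hat\chi(k_1/k_0)^2|\hat f|^2,\qquad B(f)=\int_0^1w(t)\,dt\int k_1^2\,\hat\chi(k_1/k_0)^2\,\vartheta_t(k_2)|\hat f|^2 .$$
We have $N(f)\le\|f\|^2$. Since $\vartheta_t\le1+\sqrt{\pi/t}$, we also have $B(f)\le c\sqrt\varepsilon\,\|f\|^2$. By the choice of $k_0$, the first term of (13) controls $\varepsilon[\|\rho\|^2-N(\rho)]$. Equations (13) and (14) therefore yield
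$$-Q\le\varepsilon N(\rho)-\kappa B(\rho)-\kappa W(1)\mathcal R .\tag{16}$$

The sharp Nash inequality on the line [14] states that $\|g\|^6\le\frac{27}{16\pi^2}\|g\|_1^4\|g'\|^2$. Maximizing over $\|g\|$ gives, for $a,\beta>0$,
$$a\|g\|^2-\beta\|g'\|^2\le\frac{a^{3/2}}{2\pi\sqrt\beta}\|g\|_1^2 .\tag{17}$$
For $f\ge0$ on the lattice, define functions of $y\in\mathbb R$ by
$$g_{t,z}(y)=\sum_{m,n}f_{m,n}\,k_0\chi\big(k_0(y-m)\big)\psi_t(z-n),\qquad\psi_t(z)=(4t/\pi)^{1/4}e^{-2tz^2}.$$
The overlap $\int\psi_t(z-n)\psi_t(z-n')dz=e^{-t(n-n')^2}$ lies between $\delta_{nn'}$ and 1. For $k_0<\pi$, positivity and Parseval's identity give
$$\int\|g_{t,z}\|^2dz\ge N(f),\qquad\int\|g_{t,z}\|_1^2dz\le\|f\|_1^2,\qquad\int_0^1w\,dt\int\|g_{t,z}'\|^2dz=B(f).$$
Apply (17) with $\beta=a'b$, and integrate against $w\,dt\,dz/b$. For any $a,a'>0$,
$$aN(f)-a'B(f)\le\frac{a^{3/2}}{2\pi\sqrt{a'b}}\|f\|_1^2 .\tag{18}$$

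Now let $d=\varepsilon^{1/8}$. Call a site a *crest* if $u_{m,n\pm1}<d\,u_{m,n}$ for both signs. Write $\rho=f+r$, where $f$ is the restriction of $\rho$ to the crests. No vertical bond joins two crests, and every other site has a vertical neighbor with density at least $d^2$ times its own. Hence
$$T\ge2(1-d)^2\|f\|_1,\qquad\|r\|^2\le d^{-2}\mathcal R .$$
For nonnegative quadratic forms,
$$N(\rho)\le(1+d)N(f)+(1+d^{-1})N(r),\qquad B(\rho)\ge(1-d)B(f)-d^{-1}B(r).$$
The terms containing $r$ contribute at most $c\sqrt\varepsilon\,d^{-3}\mathcal R=c\varepsilon^{1/8}\mathcal R$ to (16). For small $\varepsilon$ they are absorbed by its last term. Equation (18) then gives, uniformly in $u$,
$$-Q\le(1+o(1))\frac{\varepsilon^{3/2}}{2\pi\sqrt{\kappa b}}\|f\|_1^2,\qquad PT\ge2(1-d)^2\|f\|_1^2 .$$
Substitution in (7), with $\kappa\to1/[4\zeta(3)]$, proves the lower bound. ∎

### D. Anisotropic interaction: stability near the continuum limit

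Reference [4] found no stable anisotropic solitons near the continuum limit. On the infinite lattice they exist whenever the long-wave interaction is attractive.

**Theorem 5.** Take the DGPE with $\alpha=\pi/2$, $\Gamma>0$ and $\varepsilon_0=S\Gamma/2-\aleph>0$. For every $P>P_T$ sufficiently close to $P_T$, there is a nonempty orbitally stable set of local energy minimizers of norm $P$. Each is positive up to a constant phase, is spectrally stable, and satisfies
$$0<-\mu\le c(P-P_T)^2 .$$

*Proof.* We first establish an energy barrier. There are $\tau_0,\gamma_*>0$ such that every state of unit norm with $T=\tau\le\tau_0$ satisfies
$$-Q\le\varepsilon_0A\tau(1-\gamma_*\sqrt\tau).\tag{19}$$
The right-hand side is increasing for small $\tau$, so we may take $u\ge0$. Since $-Q\le c\|\rho\|^2$, we may also assume $\|\rho\|^2\ge\gamma\tau$ for a fixed small $\gamma>0$; otherwise (19) is immediate.

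Poisson summation gives $\vartheta_t(k_2)\ge\sqrt{\pi/t}\,e^{-k_2^2/4t}$, so (13) implies $G\ge ck_1^2/|k|$. The exponential decay of $W$ gives $\hat K(0,0)-\hat K(0,k_2)\le cs_2$. Hence
$$-\aleph-\hat J\le\varepsilon_0(1-s_1)(1-s_2)+c(s_1+s_2)-\Gamma G .$$
By (4), $\int4(s_1+s_2)|\hat\rho|^2=T(\rho)\le4\tau\max\rho\le4\tau^{5/3}$. With Lemma 1,
$$-Q\le\varepsilon_0A\tau+c\tau^{5/3}-c'I,\qquad I=\int\frac{k_1^2}{|k|}|\hat\rho|^2,\quad c'>0 .$$
It remains to show that $I\ge c\tau^{3/2}$.

For $y\in\mathbb Z^2$, the difference $v=u(\cdot+y)-u$ has $\|v\|^2\le|y|^2\tau$ and $T(v)\le4\tau$. Applying (4) to $u$ and $v$ gives
$$\|\rho(\cdot+y)-\rho\|^2\le4\|u\|_4^2\|v\|_4^2\le4|y|\tau^{3/2}.$$
Average this over $y\in\{-l,\dots,l\}^2$, with $l=\lfloor\gamma/(24\sqrt\tau)\rfloor$. The normalized Dirichlet kernel has modulus at most $1/2$ for $\pi/l\le|k_i|\le\pi$. So the region $\max_i|k_i|\ge\pi/l$ contributes at most $6l\tau^{3/2}\le\gamma\tau/4$ to $\int|\hat\rho|^2$.

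Because $|\hat\rho|\le1$, the rectangle $|k_1|\le r_0\sqrt\tau$, $|k_2|\le\pi/l$ also contributes at most $\gamma\tau/4$, for a fixed small $r_0$. The remaining region carries at least $\gamma\tau/2$, and there $k_1^2/|k|\ge c\sqrt\tau$. This proves the bound on $I$, and hence (19) for small $\tau_0$.

Now minimize $E$ over the states of norm $P>P_T$ with $T/P\le\tau_0$. The infimum is negative by Section II. By (19), every such state of negative energy has
$$T/P<\tau_1:=\gamma_*^{-2}(1-P_T/P)^2 .$$
Take $P$ so close to $P_T$ that $\tau_1P<\tau_0P_c$.

In the splitting $u_j=u+v_j$ of Section III, each piece has $T\le\tau_1P+o(1)$. A piece of negative energy has norm at least $P_c$, so its multiple of norm $P$ satisfies the restriction. Thus (8) holds for both pieces with the restricted infimum; for a piece of nonnegative energy it is trivial. Minimizing sequences are therefore compact up to translations.

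The minimizers have $T/P\le\tau_1<\tau_0$, so they are local minimizers without the restriction. Positivity, $\mu<0$ and spectral stability follow as in Theorem 1. Nearby orbits have negative energy and norm close to $P$, so they cannot reach $T/P=\tau_0$. The proof of orbital stability therefore applies too. Finally, $|\mu|\le cT\le c\tau_1$. ∎

## V. Conclusions

We have replaced the numerical condition that the DD force be sufficiently strong by exact critical values, for both orientations of the dipoles considered in Ref. [4] and both signs of the interaction. The threshold norm is given exactly by (10) for isotropic attraction, and asymptotically by (15) for anisotropic interactions. Stable solitons exist at every lattice coupling. They reach the continuum limit both for isotropic attraction and, when the long-wave interaction is attractive, for in-plane dipoles of the natural sign.

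The two on-site models differ at weak DD strength. The cubic repulsion imposes a positive critical strength. The nonpolynomial repulsion grows sublinearly, and any attractive DD component overcomes it at large norm.

Several questions remain open. We have not decided whether the minimizers are unique, or whether they are centered on sites, bonds or plaquettes. Our stability results do not cover other soliton branches, and we have not treated solitons on a finite background or the DNPSE with contact attraction. The value of $\Lambda$ is also undetermined for $\Gamma<0$ and $1/3<\sin^2\alpha<1/2$.
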